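\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\let\subset\subseteq \let\eps\varepsilon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\biex}{\textnormal{biex}}
\newcommand{\ex}{\textnormal{ex}}

\title{A short proof that dense $H$-free graphs are almost $(\chi(H)-1)$-partite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ have chromatic number $r+1$. Allen proved that every large $H$-free
graph on $n$ vertices with minimum degree above
$\left(1-\frac{3}{3r-1}+\eps\right)n$ becomes $r$-partite after the removal of
at most $C\,\biex(n,H)$ edges. Here $\biex(n,H)$ is a Zarankiewicz-type extremal
function, and $C$ depends only on $H$.

We give a short proof of this theorem. Removing the edges that lie in many
copies of $K_{r+1}$ leaves a $K_{r+1}$-free graph, and we colour almost all of
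this graph by comparing each vertex with one fixed $r$-clique. The
Andr\'asfai--Erd\H{o}s--S\'os theorem is not assumed: it is a special case of
the colouring step.
\end{abstract}

\section{Introduction}

We write $v(H)$ for the order of a graph $H$, and $\sigma(H)$ for the least size
of a colour class in any proper $\chi(H)$-colouring of $H$. The neighbourhood of
a vertex $v$ is $\Gamma(v)$. Every vertex outside $\Gamma(v)$, including $v$
itself, is a \emph{non-neighbour} of $v$.

Our starting point is a theorem of Andr\'asfai, Erd\H{o}s and S\'os~\cite{AES}.

\begin{theorem}\label{AESthm}
For $r\geq 2$, every $K_{r+1}$-free graph $G$ on $n$ vertices with
$\delta(G)>\left(1-\frac{3}{3r-1}\right)n$ is $r$-partite.
\end{theorem}

Other proofs have been given by Brandt~\cite{Brandt}, by Reiher~\cite{Reiher},
and by Liu, Ren and Wang~\cite{LRW}. Erd\H{o}s and Simonovits~\cite{ErdSim}
showed that for large $n$ one may forbid, instead of $K_{r+1}$, any
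$(r+1)$-chromatic graph with a critical edge. For other $(r+1)$-chromatic graphs
$H$, some edges of $G$ may have to be removed. Alon and Sudakov~\cite{AlonSud}
used the Regularity Lemma to show that $O(n^{2-\rho})$ edges suffice, for some
$\rho=\rho(H)>0$, if the degree bound is raised by $\eps n$.

Allen~\cite{Allen} found the right order of magnitude. Let $\mathcal{F}$ be the
family of subgraphs of $H$ induced by two colour classes of a proper
$\chi(H)$-colouring. Let $\biex(n,H)$ be the largest number of edges in an
$n$-vertex graph containing no member of $\mathcal{F}$. The only result that we
use without proof is the following bound of K\H{o}v\'ari, S\'os and
Tur\'an~\cite{KST}.

\begin{theorem}\label{KSTthm}
For fixed $1\leq t\leq s$, a $K_{t,s}$-free graph on $n$ vertices has
$O(n^{2-1/t})$ edges.
\end{theorem}

Some member of $\mathcal{F}$ is a subgraph of $K_{\sigma(H),v(H)}$, so
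\begin{equation}\label{subquadratic}
\biex(n,H)=O\big(n^{2-1/\sigma(H)}\big)=o(n^2)~.
\end{equation}

Our aim is a simpler proof of Allen's theorem~\cite[Theorem~6]{Allen}, including
its assertion that the constant is independent of $\eps$.

\begin{theorem}\label{main}
For every graph $H$ with $\chi(H)=r+1$ there is $C=C(H)$ with the following
property. Let $\eps>0$, let $n\geq n_0(H,\eps)$, and let $G$ be an $H$-free
graph on $n$ vertices with
\[\delta(G)>\left(1-\frac{3}{3r-1}+\eps\right)n~.\]
Then $G$ can be made $r$-partite by removing at most $C\,\biex(n,H)$ edges.
\end{theorem}

As shown in~\cite{Allen}, only the value of $C$ in this bound can be improved.
Later work of Illingworth~\cite{Illingworth} and Xue~\cite{Xue} treats lower
degree thresholds for particular $H$, with weaker bounds on the number of edges
removed.

Allen finds a partition first and removes edges last. He proves, by induction on
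$r$, a version of Theorem~\ref{AESthm} for graphs with few copies of $K_{r+1}$,
in which the parts are only nearly independent and some vertices are left over.
He then sorts the leftover vertices into three types, and counts cliques for
each type.

We work in the opposite order. In Section~\ref{sec:cliques} we remove
$O(\biex(n,H))$ edges to destroy every copy of $K_{r+1}$. This combines an
observation of Fox and Wigderson~\cite{FoxWig} with Allen's averaging argument,
and $\eps$ plays no part in it. The structural step then needs no induction, no
clique counting and no error terms. It is Lemma~\ref{colour} in
Section~\ref{sec:proof}, a strengthening of Theorem~\ref{AESthm} with a brief
direct proof, and it is the main source of the simplification.

\section{Destroying $(r+1)$-cliques}\label{sec:cliques}

Throughout this section $r\geq 2$, and $G$ is an $n$-vertex graph with
$\delta(G)>\left(1-\frac{3}{3r-1}\right)n$. Put $m=\frac{n}{3r-1}$. Each vertex
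has fewer than $3m$ non-neighbours. Hence any $r-2$ vertices have at least $5m$
common neighbours, and any $r-1$ vertices have at least $2m$.

An \emph{extension} of an edge $uv$ is a sequence $(x_1,\ldots,x_{r-1})$ of
vertices which, together with $u$ and $v$, form an $(r+1)$-clique. An edge is
\emph{popular} if it has at least $\gamma n^{r-1}$ extensions, where
$\gamma=(6r-2)^{1-r}\big/\binom{r+1}{2}$.

Up to the value of $\gamma$, our first lemma is a special case
of~\cite[Lemma~2.3]{FoxWig}. We use the same exchange idea, shortened by looking
at only three vertices at a time.

\begin{lemma}\label{hit}
Every $(r+1)$-clique of $G$ contains a popular edge.
\end{lemma}

\begin{proof}
Call the vertices of the clique \emph{old}. We make $r-1$ exchanges, each of
which trades an old vertex for a \emph{new} one and keeps an $(r+1)$-clique.

Before each exchange we can pick three old vertices $a,b,c$ in the current
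clique. Its other $r-2$ vertices have at least $5m$ common neighbours. Fewer
than $9m/2$ vertices are non-neighbours of two or more of $a,b,c$. So there are
more than $m/2$ choices of a vertex $x$ adjacent to the whole current clique
except for at most one of $a,b,c$. Remove that exception, or $a$ if there is
none, and insert $x$. We count $x$ as new even if it belonged to the original
clique.

At the end two old vertices remain, and the sequence of inserted vertices is an
extension of the edge between them. There are at least $(m/2)^{r-1}$ such
sequences, so one of the $\binom{r+1}{2}$ original edges is popular.
\end{proof}

The second lemma follows Allen's averaging argument~\cite[Corollary~8]{Allen}.
The convexity step in it goes back to Erd\H{o}s~\cite{Erd1964}.

\begin{lemma}\label{few}
Let $\chi(H)=r+1$. There are $C'=C'(H)$ and $n_1=n_1(H)$ such that if
$n\geq n_1$ and $G$ is $H$-free, then $G$ has at most $C'\,\biex(n,H)$ popular
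edges.
\end{lemma}

\begin{proof}
Let $h=v(H)$, let $E$ be the set of popular edges, and let $e\in E$. Call
$(x_1,\ldots,x_r)$ \emph{good for $e$} if $(x_1,\ldots,x_{r-1})$ is an extension
of $e$ and $x_r$ is adjacent to all of $x_1,\ldots,x_{r-1}$. A uniformly random
sequence is good for $e$ with probability at least $p=2\gamma/(3r-1)$.

Choose lists $X_1,\ldots,X_r$ of $h$ vertices each, with all entries uniform and
independent. Let $A_k$ be the event that we get a good sequence for $e$ whenever
we take arbitrary entries of $X_1,\ldots,X_k$ and the first entries of the other
lists. If $Y$ is the conditional probability of $A_{k-1}$ given all lists except
$X_k$, then by independence and Jensen's inequality
\[\Pr(A_k)=\mathbb{E}[Y^h]\geq(\mathbb{E}Y)^h=\Pr(A_{k-1})^h~.\]
As $\Pr(A_0)\geq p$, we have $\Pr(A_r)\geq q$, where $q=p^{h^r}$. For
$n\geq n_1=(rh)^2/q$, the probability that some two of the $rh$ entries coincide
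is at most $q/2$. By linearity of expectation, there are disjoint $h$-sets
$X_1,\ldots,X_r$ and a set $E'\subset E$ with $|E'|\geq q|E|/2$ such that every
sequence in $X_1\times\cdots\times X_r$ is good for every edge of $E'$.

Put $C'=2/q$, and suppose that $|E|>C'\,\biex(n,H)$. Then $|E'|>\biex(n,H)$, so
the graph $(V(G),E')$ contains a copy of some $F\in\mathcal{F}$. Move the
isolated vertices of this copy, if any, to unused vertices of $X_r$. By goodness,
the sets $V(F),X_1,\ldots,X_{r-1}$ are now disjoint and completely joined to one
another in $G$. Placing the other $r-1$ colour classes of $H$ in
$X_1,\ldots,X_{r-1}$ gives a copy of $H$, a contradiction.
\end{proof}

The set $X_r$ serves only to receive isolated vertices of $F$. These require a
degree condition, although none is stated in~\cite[Corollary~8]{Allen}. For
example, if $H$ is $K_{3,3}$ plus an edge then $\biex(n,H)=0$, yet $n-2$
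triangles on a common edge form an $H$-free graph with a popular edge.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

When the popular edges are removed, a few vertices may fall below the degree
bound of Theorem~\ref{AESthm}. The next lemma allows them to fall short by a
fixed margin, which is what makes $C$ independent of $\eps$.
Theorem~\ref{AESthm} is the case $W=V(J)$.

The greedy observation~\eqref{greedy} is also used in~\cite{Allen}, and
colouring a core before the remaining vertices is a familiar plan (see, for
example,~\cite{HLZ}). The rule by which we assign the colours is, as far as we
know, new.

\begin{lemma}\label{colour}
Let $r\geq 2$, let $J$ be a $K_{r+1}$-free graph, let $W\subset V(J)$ be
non-empty, and put $\ell=\frac{|W|}{3r-1}$. Suppose that each vertex of $W$ has
fewer than $3\ell$ non-neighbours in $W$, and that each other vertex has fewer
than $7\ell/2$ non-neighbours in $W$. Then $J$ is $r$-partite.
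\end{lemma}

\begin{proof}
Let $M(v)$ be the set of non-neighbours of $v$ in $W$. For all $v,w\in V(J)$,
\begin{equation}\label{greedy}
\text{if $|M(v)\cup M(w)|<5\ell$, then $v$ and $w$ are not adjacent.}
\end{equation}
Otherwise we could extend the edge $vw$ to an $(r+1)$-clique by adding vertices
of $W$ one at a time, since at each step fewer than $5\ell+3(r-2)\ell=|W|$ of
them are ruled out. Similarly, any $r-1$ or fewer vertices of $W$ have more than
$2\ell$ common neighbours in $W$. In particular, we can fix an $r$-clique
$K=\{u_1,\ldots,u_r\}$ in $W$.

Let $v$ be any vertex of $J$. Among the $r$-cliques contained in
$K\cup(\Gamma(v)\cap W)$, take one with the most vertices in $\Gamma(v)$. As $J$
is $K_{r+1}$-free, this clique has a vertex outside $\Gamma(v)$, which must be
some $u_i$. Set $i(v)=i$. Let $Q_v$ consist of the other $r-1$ vertices of the
clique, and let $U_v$ be their common neighbourhood in $W$. No vertex of $U_v$
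is adjacent to $u_i$, as that would give a copy of $K_{r+1}$. No vertex of $U_v$
is adjacent to $v$, as it could then replace $u_i$, contrary to maximality. Thus
\begin{equation}\label{share}
U_v\subset M(v)\cap M(u_{i(v)})\qquad\text{and}\qquad|U_v|>2\ell~.
\end{equation}

Partition $W$ into the colour classes $V_i=\{v\in W: i(v)=i\}$. If $v,w\in V_i$,
then by~\eqref{share} each of $M(v)$ and $M(w)$ has fewer than $\ell$ vertices
outside $M(u_i)$. So $|M(v)\cup M(w)|<3\ell+\ell+\ell$, and $V_i$ is independent
by~\eqref{greedy}.

It remains to colour the vertices outside $W$. Since $\frac72+\frac72-2=5$, it
follows from~\eqref{greedy} that two vertices of $J$ with more than $2\ell$
common non-neighbours in $W$ are never adjacent. Let $v\notin W$. The clique
$Q_v$ meets $r-1$ of the independent sets $V_1,\ldots,V_r$, so $U_v$ lies in the
remaining one, say $V_j$. Give $v$ colour $j$. For each $w\in V_j$ we have
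$U_v\subset M(v)\cap M(w)$, so $v$ has no neighbour in $V_j$. If another vertex
$v'\notin W$ gets colour $j$, then it too has no neighbour in $V_j$. Hence
$U_v\subset M(v)\cap M(v')$, and $v'$ is not adjacent to $v$. The colouring is
therefore proper.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $r=1$ then $\mathcal{F}=\{H\}$, and we may remove all edges of $G$. So let
$r\geq 2$. Note that $\eps<1$, because $\delta(G)<n$.

Let $E$ be the set of popular edges of $G$, and let $d_E(v)$ be the number of
them at $v$. By Lemma~\ref{hit}, the graph $G-E$ is $K_{r+1}$-free. By
Lemma~\ref{few} and~\eqref{subquadratic}, for large $n$ we have
\begin{equation}\label{large}
|E|\leq C'\,\biex(n,H)\leq\eps^2n^2/8~.
\end{equation}
Define
\[W=\{v: d_E(v)\leq\eps n/2\}~,\quad \ell=\frac{|W|}{3r-1}~,\quad
Z=\{v\notin W: d_E(v)>\ell/2\}~.\]
Then $n-|W|\leq 4|E|/(\eps n)\leq\eps n/2$, and in particular
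$\ell\geq n/(6r-2)$. The number of non-neighbours of a vertex $v$ in $G-E$ is
less than
\[\frac{3n}{3r-1}-\eps n+d_E(v)\leq 3\ell-\frac{\eps n}{2}+d_E(v)~.\]
The right-hand side is at most $3\ell$ for $v\in W$, and at most $7\ell/2$ for
all $v\notin Z$. By Lemma~\ref{colour}, the graph $J=(G-E)-Z$ is $r$-partite.

It therefore suffices to remove $E$ and the edges meeting $Z$. As
$|Z|\leq 4|E|/\ell$, the number of edges removed is at most
\[|E|+n|Z|\leq\big(1+4(6r-2)\big)|E|\leq 24rC'\,\biex(n,H)~.\]
So we may take $C=24rC'$, which depends only on $H$.
\end{proof}

\section{Concluding remarks}

The proof needs $n$ to be large in terms of $\eps$ only in~\eqref{large}. Hence,
for all $n\geq n_1(H)$, the conclusion of Theorem~\ref{main} holds for every
$H$-free graph $G$ with
\[\delta(G)>\left(1-\frac{3}{3r-1}\right)n+\sqrt{8C'\,\biex(n,H)}~.\]
If $H$ has a critical edge, then $\biex(n,H)=0$ for large $n$, and we recover
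the theorem of Erd\H{o}s and Simonovits~\cite{ErdSim} with its exact degree
bound.

Allen~\cite{Allen} asked for the largest $\mu=\mu(H)$ such that the term
$\eps n$ can be replaced by a multiple of $n^{1-\mu}$, and observed that it is
positive. The bound above, together with~\eqref{subquadratic}, gives
$\mu(H)\geq\frac{1}{2\sigma(H)}$. We have not tried to optimise this exponent or
the constant $C$.

\end{document}
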